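\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
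\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short construction of omni-supercuspidal types]{A short construction of omni-supercuspidal types and congruences of automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a totally real field, compact modulo center at infinity. A theorem of Fintzen and Shin, extended to all $p$ by Beuzart-Plessis, relates arbitrary automorphic forms on $G$, modulo any power of $p$, to forms that are supercuspidal at $p$. It rests on the existence of arbitrarily small omni-supercuspidal types.

We give a short proof of both results for all $p$. Our types are congruence subgroups with a character given by the trace of a matrix. To verify them we write down, in each unipotent radical, one element on which the character takes the value $1\in\Z/p^m\Z$. No type theory and no harmonic analysis are used.
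\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Congruences allow one to carry a statement from a convenient class of automorphic forms to all of them. The forms with a supercuspidal component are often such a class. Scholze \cite[\S7]{Sch18} produced congruences to these forms for quaternion algebras, Emerton and Pa\v{s}k\=unas \cite[\S4]{EP20} adapted his argument to $\GL_n$, and Fintzen and Shin \cite{FS21} treated general reductive groups.

In this paper we reprove the main global and local theorems of \cite{FS21}. The statements are not new. Our contribution is a simpler proof of the local theorem, which is where the difficulty lies.

\medskip\noindent\textbf{Global results}\smallskip

Let $F$ be a totally real field and $G$ a connected reductive $F$-group with $G(F\otimes_\Q\R)$ compact modulo center. Fix a prime $p$ and a level $U^p$ away from $p$. We write $M(U^pU_p,W)$ for the algebraic automorphic forms with values in a $\Z_p[U_p]$-module $W$, and $\T^S(U^pU_p,W)$ for their Hecke algebra; see \S\ref{sec:global}. Put
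\[
A_m:=\Z_p[T]/(1+T+\cdots+T^{p^m-1}),\qquad\text{so that}\qquad A_m/(T-1)=\Z/p^m\Z .
\]

\begin{thmx}[Theorem \ref{thm:global}]\label{thm:A}
For every prime $p$, the group $\prod_{w|p}G(F_w)$ has compact open subgroups $U_{p,1}\supset U_{p,2}\supset\cdots$, each normal in all earlier ones and together forming a neighborhood basis of $1$, and smooth characters $\psi_m:U_{p,m}\to A_m^\times$, with the following properties. Let $U_{p,m}$ act trivially on $\Z/p^m\Z$ and by $\psi_m$ on $A_m$. Then there are compatible isomorphisms
\begin{align*}
M(U^pU_{p,m},\Z/p^m\Z)&\simeq M(U^pU_{p,m},A_m/(T-1)),\\
\T^S(U^pU_{p,m},\Z/p^m\Z)&\simeq \T^S(U^pU_{p,m},A_m/(T-1)),
\end{align*}
and the automorphic representations contributing to $M(U^pU_{p,m},A_m)\otimes_{\Z_p}\Qpbar$ are supercuspidal at every place above $p$.
\end{thmx}

This is \cite[Theorem A]{FS21}. It is stated there for $p$ larger than the Coxeter number, a hypothesis that Beuzart-Plessis removes in Appendix D of the same paper. Theorem \ref{thm:global} also covers non-constant coefficients.

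\medskip\noindent\textbf{Local results}\smallskip

Now let $F$ be a finite extension of $\Q_p$ and $G$ a nontrivial connected reductive $F$-group. An \emph{omni-supercuspidal type of level $p^m$} consists of a compact open subgroup $U\subset G(F)$ and a smooth surjection $\lambda:U\to\Z/p^m\Z$ such that, for each nontrivial character $\chi$ of $\Z/p^m\Z$, an irreducible smooth representation containing $\chi\circ\lambda$ must be supercuspidal.

\begin{thmx}[Theorem \ref{thm:local}]\label{thm:B}
For every $p$, there are omni-supercuspidal types $(U_m,\lambda_m)$ of level $p^m$, $m\ge1$, such that the $U_m$ form a neighborhood basis of $1$ and $U_{m'}$ is a normal subgroup of $U_m$ for $m'\ge m$. Unless $G$ is a torus, $\lambda_m$ vanishes on the central elements of $U_m$.
\end{thmx}

This is \cite[Theorems C and 2.2.15]{FS21}, again without the hypothesis on $p$.

The proof starts from an observation that disposes of all $\chi$ at once: it is enough that each unipotent radical of a proper parabolic subgroup contain some $u\in U$ with $\lambda(u)=1$. To arrange this, assume $F=\Q_p$ and embed $G$ in $\GL_n$. Put $\ell(X)=\tr(YX)$, where $Y$ is a regular element in the Lie algebra of an elliptic maximal torus. By compactness of flag varieties, we can rescale $\ell$ so that the Lie algebra of each unipotent radical contains an \emph{integral} matrix $X$ with $\ell(X)=1$. The rescaled form need not be integral, so we pass to the lattice $L$ of those integral matrices on which it is. For large $k$ we set
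\[
U_m=G(\Q_p)\cap(1+p^kL),\qquad \lambda_m(1+p^kX)=\ell(X)\bmod p^m ,
\]
and $u=\exp(p^kX)$ is the required element.

\medskip\noindent\textbf{From local types to global congruences}\smallskip

Here we follow \cite[\S7]{Sch18} and \cite[\S3]{FS21}. The character $\psi_m=T^{\lambda_m}$ is trivial modulo $T-1$. Over $\Qpbar$ it splits into the characters $\chi\circ\lambda_m$ with $\chi\ne1$. These two facts give the two halves of Theorem \ref{thm:A}.

\medskip\noindent\textbf{Earlier approaches to omni-supercuspidal types}\smallskip

Fintzen and Shin construct generic characters of tame elliptic tori, case by case, and then apply the type theory of Adler and Yu. Their method also tells which supercuspidal representations contain the types. That information is not part of the theorems above, and we do not recover it.

The closest work to ours, and the simplest earlier proof we know, is that of Beuzart-Plessis \cite[Appendix D]{FS21}. We take from it the idea of defining $\lambda_m$ by an elliptic linear form, that is, a form which vanishes on no nilpotent radical. His proof then has four further steps. It shows that $\lambda_m$ is a character by the Baker--Campbell--Hausdorff formula, characterizes supercuspidal types by cusp forms on the group, transfers cusp forms from the Lie algebra to the group by the main step of \cite{BP16}, and detects cusp forms on the Lie algebra by their Fourier transforms. We replace the first step by the product of two matrices, and the other three by Lemma \ref{lem:criterion} and the element $u$. Like him, we use the classical existence of elliptic maximal tori; we also include a short proof of it.

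Several other ingredients are known. Characters of congruence subgroups of $\GL_n$ defined by a trace were studied by Howe \cite{How77}. For a single character, the argument of Lemma \ref{lem:criterion} is standard. Moy and Mui\'c \cite[\S3.1]{MM12} use a version of it for $\SL_n$, and its converse is used at the end of \cite[Appendix D]{FS21}. In their study of Plancherel measure, Lapid and Shusterman \cite[\S1.3]{LS26} show, in any characteristic, that the character attached to a congruence class of elliptic forms occurs only in supercuspidal representations. What we add is the reduction of the omni-supercuspidal property to the equation $\lambda(u)=1$, and the choice of $L$, which makes this equation solvable in all unipotent radicals at once.

\section*{Guide for the reader}

Section \ref{sec:local} proves Theorem \ref{thm:B}, and \S\ref{subsec:congruence} deduces Theorem \ref{thm:A}. In \S\ref{subsec:lifting} we check that forms modulo $p^m$ do lift to $A_m$. Appendix \ref{app:tori} may be skipped by a reader who accepts the existence of elliptic maximal tori. No result of \cite{FS21} is used.

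\section*{Notation and Conventions}

Reductive groups are connected, and parabolic subgroups are defined over the base field. We denote by $Z(G)$ the center of $G$, and by $\fg,\fh,\fn,\fp,\ft$ the Lie algebras of $G,H,N,P,T$. Smooth representations have coefficients in $\C$, which we identify with $\Qpbar$. An irreducible smooth representation $(\pi,V)$ of a $p$-adic reductive group $G(F)$ is \emph{supercuspidal} if, for the unipotent radical $N$ of each proper parabolic subgroup, $V$ equals
\[
V(N):=\operatorname{span}\{\pi(u)v-v: u\in N(F),\ v\in V\}.
\]

We use three standard facts about a reductive group $G\subset\GL_n$ over $\Q_p$.

\begin{enumerate}
\item[(F1)] There are finitely many $G(\Q_p)$-conjugacy classes of parabolic subgroups $P$, and each $G(\Q_p)/P(\Q_p)$ is compact \cite[20.5, 21.12]{Bor91}.
\item[(F2)] The form $\tr(XX')$ is nondegenerate on $\fg':=[\fg,\fg]$, by Cartan's criterion. If $P$ is parabolic with unipotent radical $N$, the orthogonal of $\fn$ in $\fg'$ is $\fp\cap\fg'$, as one sees from the root decomposition.
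\item[(F3)] Let $H\subset\GL_n$ be a closed $\Q_p$-subgroup, $X\in\fh\cap\Mat_n(\Z_p)$ and $k\ge2$. Then $\exp(p^kX)$ converges, lies in $H(\Q_p)$, and is congruent to $1+p^kX$ modulo $p^{2k-1}$.
\end{enumerate}
In (F3), the convergence and the congruence follow from $v_p(j!)\le j-1$ for $j\ge1$. If a polynomial $f$ vanishes on $H$, then $f(\exp(tp^kX))$ is a power series in $t$ converging on $\Z_p$. All its derivatives at $0$ vanish, since the left invariant vector field defined by $X$ is tangent to $H$. Hence $\exp(p^kX)\in H(\Q_p)$.

\section{Construction of omni-supercuspidal types}\label{sec:local}

In this section $F$ is a finite extension of $\Q_p$, and $G$ is a reductive $F$-group of positive dimension.

\subsection{A criterion for omni-supercuspidal types}

\begin{definition}[{\cite[\S2.2]{FS21}}]
Let $U\subset G(F)$ be a compact open subgroup and $\lambda:U\to\Z/p^m\Z$ a smooth surjective homomorphism. The pair $(U,\lambda)$ is an \textbf{omni-supercuspidal type} of level $p^m$ if an irreducible smooth representation of $G(F)$ is supercuspidal as soon as its restriction to $U$ contains $\chi\circ\lambda$ for some nontrivial $\chi:\Z/p^m\Z\to\C^\times$.
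\end{definition}

\begin{lemma}\label{lem:criterion}
Let $U$ and $\lambda$ be as in the first sentence of the definition. Suppose that for the unipotent radical $N$ of every proper parabolic subgroup, there is $u\in U\cap N(F)$ with $\lambda(u)=1$. Then $(U,\lambda)$ is an omni-supercuspidal type.
\end{lemma}

\begin{proof}
Let $(\pi,V)$ be irreducible, and let $U$ act on $0\neq v\in V$ by $\chi\circ\lambda$ with $\chi$ nontrivial. Then $\chi(1)\ne1$. For $N$ and $u$ as in the statement, $\pi(u)v-v=(\chi(1)-1)v$, so $v\in V(N)$. Applying this to $g^{-1}Ng$ shows that $\pi(g)v\in V(N)$ for all $g\in G(F)$. These vectors span $V$, so $V=V(N)$.
\end{proof}

\subsection{Choice of a linear form}\label{subsec:form}

In this subsection $F=\Q_p$. Fix a closed embedding $G\subset\GL_n$ and put $\Lambda:=\Mat_n(\Z_p)$. Let $\cH$ be the set consisting of $G$ and of the unipotent radicals of its proper parabolic subgroups. (Including $G$ makes $\lambda_m$ surjective even when there is no proper parabolic subgroup.) We recall a classical result, which is proved in Appendix \ref{app:tori}.

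\begin{theorem}[\cite{Kne65}, {\cite[Theorem 6.21]{PR94}}]\label{thm:tori}
Every reductive group $G$ over a finite extension of $\Q_p$ has an elliptic maximal torus, that is, a maximal torus $T$ with $T/Z(G)$ anisotropic.
\end{theorem}

\begin{lemma}\label{lem:form}
There is a linear form $\ell:\Mat_n(\Q_p)\to\Q_p$ such that
\begin{enumerate}
\item[(a)] $\ell$ is nonzero on $\fh$ for every $H\in\cH$;
\item[(b)] unless $G$ is a torus, $\ell$ vanishes on every matrix that commutes with $\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ is a torus, take any form that is nonzero on $\fg$. Otherwise let $T$ be an elliptic maximal torus, choose $Y\in\ft\cap\fg'$ on which no root vanishes, and put $\ell(X):=\tr(YX)$. Since $Y$ is a sum of commutators of elements of $\fg$, and $\tr([A,B]X)=\tr(A[B,X])$, we have (b). As $Y\ne0$, the form $\ell$ is nonzero on $\fg$ by (F2).

Suppose that $\ell$ vanishes on $\fn$ for a proper parabolic subgroup $P$. Then $Y\in\fp$ by (F2). Being semisimple, $Y$ is tangent to a maximal torus of $P$ over $\Qpbar$ \cite[11.8]{Bor91}. This torus is maximal in $G$ and centralizes $Y$, so it is $T$. Thus $T\subset P$, and $t\mapsto\det(\Ad(t)|_{\fn})$ is a $\Q_p$-rational character of $T/Z(G)$. It is a nonempty sum of positive roots for a suitable ordering, so it is nontrivial. This contradicts the ellipticity of $T$.
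\end{proof}

\begin{lemma}\label{lem:scale}
After multiplying $\ell$ by a power of $p$, we may assume that for every $H\in\cH$ there is $X\in\fh\cap\Lambda$ with $\ell(X)=1$.
\end{lemma}

\begin{proof}
Given $H\in\cH$, choose $X\in\fh$ with $\ell(X)\ne0$, and a compact open subgroup $K\subset G(\Q_p)$ with $\ell(gXg^{-1})\ne0$ for all $g\in K$. The matrices
\[
gXg^{-1}/\ell(gXg^{-1}),\qquad g\in K,
\]
form a compact subset of the hyperplane $\{\ell=1\}$, and this subset meets the Lie algebra of every $K$-conjugate of $H$. By (F1), $\cH$ is a finite union of compact homogeneous spaces for $G(\Q_p)$. The $K$-orbit of $H$ is open, so finitely many such orbits cover $\cH$. Hence a single compact set $C\subset\{\ell=1\}$ meets $\fh$ for all $H\in\cH$. Choose $a\in\Z$ with $p^aC\subset\Lambda$, and replace $\ell$ by $p^{-a}\ell$.
\end{proof}

\subsection{Construction of the types from the linear form}

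\begin{theorem}\label{thm:local}
There is a sequence $\{(U_m,\lambda_m)\}_{m\ge1}$ such that
\begin{enumerate}
\item $(U_m,\lambda_m)$ is an omni-supercuspidal type of level $p^m$ for $G(F)$;
\item the groups $U_m$ decrease and form a neighborhood basis of $1$;
\item $U_m$ normalizes $U_{m'}$ for all $m,m'$;
\item unless $G$ is a torus, $\lambda_m$ vanishes on $U_m\cap Z(G)(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Restriction of scalars preserves tori, centers, proper parabolic subgroups and their unipotent radicals, so we may assume $F=\Q_p$. Take $\ell$ as in Lemmas \ref{lem:form} and \ref{lem:scale}. Put
\[
L:=\{X\in\Lambda:\ell(X)\in\Z_p\},
\]
and fix $c\ge0$ with $p^c\Lambda\subset L$. For $m\ge1$ set $k:=m+c+1$, so that
\begin{equation}\label{eq:error}
p^{k-1}\Lambda\subset p^mL .
\end{equation}
Define
\begin{equation}\label{eq:type}
U_m:=G(\Q_p)\cap(1+p^kL),\qquad \lambda_m(1+p^kX):=\ell(X)\bmod p^m .
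\end{equation}
For $X,X'\in L$ we have
\begin{align*}
(1+p^kX)(1+p^kX')&\in 1+p^k(X+X'+p^k\Lambda),\\
(1+p^kX)^{-1}&\in 1+p^k(-X+p^k\Lambda).
\end{align*}
By \eqref{eq:error}, $U_m$ is therefore a compact open subgroup and $\lambda_m$ is a smooth homomorphism. Property (2) is clear. If $g\in U_m$ and $X\in L$, then $gXg^{-1}\in X+p^k\Lambda\subset L$, which gives (3). If $1+p^kX$ is central in $G$, then $X$ commutes with $\fg$, so Lemma \ref{lem:form}(b) gives (4).

For (1), let $H\in\cH$ and choose $X\in\fh\cap\Lambda$ with $\ell(X)=1$. Then $X\in L$. By (F3) and \eqref{eq:error},
\[
u:=\exp(p^kX)\in H(\Q_p)\cap\bigl(1+p^k(X+p^mL)\bigr).
\]
Thus $u\in U_m\cap H(\Q_p)$ and $\lambda_m(u)=1$. The case $H=G$ shows that $\lambda_m$ is surjective, and the other cases are the hypothesis of Lemma \ref{lem:criterion}.
\end{proof}

\begin{example}
For $G=\GL_n$ over $\Q_p$ with $n\ge2$, one can take $c=1$ and
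\[
\ell(X)=p^{-1}(x_{12}+x_{23}+\cdots+x_{n-1,n})+x_{n1}=p^{-1}\tr(YX),
\]
where $Y$ is the companion matrix of $x^n-p$. Indeed, it suffices to check the conclusion of Lemma \ref{lem:scale} for the unipotent radicals of maximal parabolic subgroups. In a suitable basis of $\Z_p^n$, such an $\fn$ is an upper right block, and $\tr(Y(\fn\cap\Lambda))$ is the ideal generated by the entries of the lower left block of $Y$. This ideal contains $p$, since $x^n-p$ has no factorization modulo $p^2$ into monic polynomials of positive degree.

The example shows why $L$ is needed. We have $\ell(\Lambda)=p^{-1}\Z_p$, whereas $\ell$ maps the strictly lower triangular matrices in $\Lambda$ only onto $\Z_p$.
\end{example}

\section{Congruences with forms that are supercuspidal at \texorpdfstring{$p$}{p}}\label{sec:global}

We turn to the global setting, with the following notation.

\begin{itemize}
\item $F$ is a totally real field, and $G$ is a reductive $F$-group of positive dimension such that $G_\infty:=G(F\otimes_\Q\R)$ is compact modulo center. The identity component of $G_\infty$ is $G_\infty^\circ$.
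\item $G_p:=(\Res_{F/\Q}G)\times_\Q\Q_p$, so that $G_p(\Q_p)=\prod_{w|p}G(F_w)$.
\item $U^p=\prod_{w\nmid p\infty}U_w$ is a compact open subgroup of $G(\A_F^{\infty,p})$.
\item $S$ is a finite set of places, containing those above $p$ and $\infty$, outside which $U_w$ is hyperspecial. We put $U^S:=\prod_{w\notin S}U_w$ and $\T^S:=\Z[U^S\backslash G(\A_F^S)/U^S]$.
\end{itemize}

Let $U_p\subset G_p(\Q_p)$ be a compact open subgroup acting continuously on a finitely generated $\Z_p$-module $W$. Then $M(U^pU_p,W)$ is the module of functions
\[
f:G(F)\backslash G(\A_F)/U^pG_\infty^\circ\to W\quad\text{with}\quad f(gu)=u^{-1}f(g)\ \text{ for } u\in U_p .
\]
It is a $\T^S$-module, functorial in $W$. We let $\T^S(U^pU_p,W)$ be the $\Z_p$-algebra of endomorphisms of $M(U^pU_p,W)$ generated by $\T^S$.

\subsection{The congruence}\label{subsec:congruence}

The set $G(F)\backslash G(\A_F)/U^pU_pG_\infty^\circ$ is finite \cite[Theorem 5.1]{Bor63}. Evaluation at representatives $g_1,\dots,g_h$ gives
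\begin{equation}\label{eq:evaluate}
M(U^pU_p,W)\simeq\bigoplus_{i=1}^hW^{\Delta_i},\qquad \Delta_i:=g_i^{-1}G(F)g_i\cap U^pU_pG_\infty^\circ ,
\end{equation}
where $\Delta_i$ acts through its projection to $U_p$.

\begin{theorem}\label{thm:global}
Let $V$ be a free $\Z_p$-module of finite rank $d\ge1$ with a continuous action of a compact open subgroup of $G_p(\Q_p)$. There exist
\begin{itemize}
\item compact open subgroups $U_{p,m}$, $m\ge1$, of that group, forming a neighborhood basis of $1$, with $U_{p,m'}$ a normal subgroup of $U_{p,m}$ for $m'\ge m$, and
\item smooth characters $\psi_m:U_{p,m}\to A_m^\times$, through which $U_{p,m}$ acts on $A_m$,
\end{itemize}
for which there is a $\T^S$-equivariant isomorphism of $\Z/p^m\Z$-modules
\begin{equation}\label{eq:congruence}
M(U^pU_{p,m},V/p^mV)\simeq M(U^pU_{p,m},A_m/(T-1))^{\oplus d}.
\end{equation}
It induces an isomorphism of $\Z_p$-algebras
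\[
\T^S(U^pU_{p,m},V/p^mV)\simeq\T^S(U^pU_{p,m},A_m/(T-1)).
\]
Any automorphic representation contributing to $M(U^pU_{p,m},A_m)\otimes_{\Z_p}\Qpbar$ is supercuspidal at each $w\mid p$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:A} is the case $V=\Z_p$. Trivial modules $V$ of any rank give \cite[Theorem 3.1.1]{FS21}, and lattices in algebraic representations give \cite[Theorem 3.2.1]{FS21}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $(U_j,\lambda_j)$ be the types \eqref{eq:type} for $G_p$. Choose $1\le j_1<j_2<\cdots$ such that $U_{j_m}$ acts on $V$, and acts trivially on $V/p^mV$. Note that $j_m\ge m$ and that $T^{p^m}=1$ in $A_m$. Put
\[
U_{p,m}:=U_{j_m},\qquad \bar\lambda_m:=\lambda_{j_m}\bmod p^m,\qquad \psi_m(u):=T^{\bar\lambda_m(u)} .
\]
The groups $U_{p,m}$ have the stated properties by Theorem \ref{thm:local}. The $U_{p,m}$-modules $V/p^mV$ and $(A_m/(T-1))^{\oplus d}$ are both isomorphic to $(\Z/p^m\Z)^d$ with trivial action. Functoriality gives \eqref{eq:congruence}. As $\T^S$ acts diagonally on the right hand side, the two Hecke algebras are identified.

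The maps $T\mapsto\chi(1)$, with $\chi$ running over the nontrivial characters of $\Z/p^m\Z$, give $A_m\otimes_{\Z_p}\Qpbar\simeq\prod_{\chi\ne1}\Qpbar$. By \eqref{eq:evaluate}, the space $M(U^pU_{p,m},A_m)\otimes_{\Z_p}\Qpbar$ is thus the direct sum, over $\chi\ne1$, of the spaces of $U^pG_\infty^\circ$-invariant automorphic forms on which $U_{p,m}$ acts by $\chi^{-1}\circ\bar\lambda_m$. If $\pi$ contributes, then $\pi_p=\bigotimes_{w|p}\pi_w$ contains one of these characters. Each of them is the composite of $\lambda_{j_m}$ with a nontrivial character, so $\pi_p$ is supercuspidal. Taking the proper parabolic subgroups of one factor of $G_p$ at a time, we see that every $\pi_w$ is supercuspidal.
\end{proof}

\subsection{Lifting forms to \texorpdfstring{$A_m$}{Am}}\label{subsec:lifting}

Fintzen and Shin note in \cite[\S3.1]{FS21} that, at small enough level, the quotient by $T-1$ may be taken outside $M$. For our types this holds for every $m$, by the same argument.

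\begin{proposition}
Suppose that $G$ is not a torus. With $U_{p,m}$ and $\psi_m$ as constructed above, the natural map
\[
M(U^pU_{p,m},A_m)/(T-1)\to M(U^pU_{p,m},A_m/(T-1))
\]
is an isomorphism.
\end{proposition}

\begin{proof}
By \eqref{eq:evaluate}, it suffices to show that $\psi_m(\delta_p)=1$ for the $p$-component $\delta_p$ of each $\delta\in\Delta_i$. The image of $\Delta_i$ in $G_{\mathrm{ad}}(\A_F)$ lies in both a discrete subgroup and a compact one, so $\Ad(\delta_p)$ has finite order. Since $\delta_p\in1+p^2\Lambda$, the automorphism $\Ad(\delta_p)$ of the lattice $\operatorname{Lie}(G_p)\cap\Lambda$ is congruent to $1$ modulo $p^2$. The group $1+p^2\Mat_r(\Z_p)$ is torsion free for every $r$, so $\Ad(\delta_p)=1$. Hence $\delta_p$ is central, and Theorem \ref{thm:local}(4) applies.
\end{proof}

\appendix
\section{Existence of elliptic maximal tori}\label{app:tori}

Here we prove Theorem \ref{thm:tori} from the structure theory of reductive groups. The theorem is classical, and we claim no novelty for the argument. The subgroup in Case 1 is that of Borel and de Siebenthal \cite{BdS49}. Besides the basic properties of relative roots \cite[\S21]{Bor91}, we use the following case of \cite[Th\'eor\`eme 7.2]{BT65}. \emph{If $S$ is a maximal split torus of a reductive group $G$ and the root system $\Phi(G,S)$ is reduced, then $G$ has a split reductive subgroup with maximal torus $S$ and root system $\Phi(G,S)$.}

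We argue by induction on $\dim G$, for all finite extensions $F$ of $\Q_p$ at once. The adjoint group of $G$ is a product of restrictions of scalars of absolutely simple groups, so we may assume that $G$ is adjoint and absolutely simple. Let $S$ be a maximal split torus and $M$ its centralizer. If $S=1$, every maximal torus is anisotropic, so assume $S\ne1$.

It suffices to find a reductive $F$-subgroup $G'\subsetneq G$, of the same absolute rank as $G$, with $Z(G')^\circ$ anisotropic. Indeed, $G'$ has an elliptic maximal torus by induction, and this is an anisotropic maximal torus of $G$.

The root system $\Phi:=\Phi(G,S)$ is irreducible. Let $\Delta$ be a base and $\theta=\sum_{\alpha\in\Delta}d_\alpha\alpha$ the highest root. As $G$ is adjoint, $\Delta$ is a basis of $X^*(S)$.

\medskip\noindent\textbf{Case 1: $d_\alpha>1$ for some $\alpha\in\Delta$.}
Let $\eta$ be the cocharacter of $S$ that pairs to $1$ with $\alpha$ and to $0$ with $\Delta\setminus\{\alpha\}$. Let $G'$ be the identity component of the centralizer of $\eta(\mu_{d_\alpha})$, where $\mu_{d_\alpha}$ is the group of $d_\alpha$-th roots of unity. This is a reductive $F$-subgroup \cite[13.19]{Bor91}, and it contains $M$. Its roots with respect to $S$ are the elements of $\Phi$ whose $\alpha$-coefficient is divisible by $d_\alpha$. They do not include $\alpha$, so $G'\ne G$. They do include $\theta$ and $\Delta\setminus\{\alpha\}$, which span $X^*(S)\otimes\Q$. A central split torus of $G'$ lies in $S$ by maximality and is killed by these roots, so it is trivial.

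\medskip\noindent\textbf{Case 2: $d_\alpha=1$ for all $\alpha\in\Delta$.}
Then $\Phi$ is of type $A_{n-1}$ for some $n\ge2$. Choose a base $\tilde\Delta$ of the absolute root system compatible with $\Delta$. Restriction to $S$ maps $\tilde\Delta$ into $\Delta\cup\{0\}$, and the elements with restriction $0$ form a base for $M$. The absolute highest root restricts to $\theta$ and involves every element of $\tilde\Delta$. Hence each $\alpha\in\Delta$ has exactly one preimage in $\tilde\Delta$. It follows that $\dim Z(M)=|\Delta|=\dim S$, that is, $Z(M)^\circ=S$.

By the theorem of Borel and Tits, there is a homomorphism $\SL_n\to G$ over $F$, with finite kernel, that maps the diagonal torus onto $S$. Let $E/F$ be an extension of degree $n$. Its norm one torus is an anisotropic maximal torus of $\SL_n$. The image $S'$ of this torus in $G$ is anisotropic, and is conjugate to $S$ over $\overline F$. The centralizer $G'$ of $S'$ is therefore conjugate to $M$ over $\overline F$. So $G'$ is a proper reductive $F$-subgroup of maximal rank with $Z(G')^\circ=S'$, as required.\qed

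\end{document}
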